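# Profit Maximization in Bilateral Trade: The Price of Smoothness Is Additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly intermediates between a seller and a buyer, and competes with the most profitable truthful and individually rational mechanism. Against a $\sigma$-smooth adversary, the best known regret bound is $O(\sigma^{-1}\sqrt T\log T)$.

We improve it to $O\big(\sqrt T\,(\log^{3/4}T+\sqrt{\log(1/\sigma)\log\log T})\big)$, even when the adversary is adaptive and $\sigma$ is unknown. We prove a lower bound that matches it except for the $\log\log T$. In particular, the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$, with absolute constants, for every $\sigma$ between $\exp(-\log^{3/2}T/\log\log T)$ and $1/2$.

The main tool is a version of the up-right matching theorem in which an adaptive adversary chooses one coordinate of each point.

## 1 Introduction

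In bilateral trade, a broker buys a good from a seller and resells it to a buyer, and both agents have private valuations [Myerson and Satterthwaite, 1983]. We consider a broker who meets a new pair of agents in each of $T$ rounds and wants to maximize profit. The benchmark is the best dominant-strategy incentive compatible (DSIC) and individually rational (IR) mechanism. Such a mechanism is described by an arbitrary monotone curve in the unit square, so the benchmark is non-parametric.

Di Gregorio et al. [2025] show that the regret is $\tilde\Theta(\sqrt T)$ for i.i.d. valuations and linear for adversarial ones. Di Gregorio et al. [2026] study the intermediate $\sigma$-smooth adversary, whose distributions may change over time but have density at most $1/\sigma$. Their main theorem bounds the regret by $\frac{20}{\sigma}\sqrt T\log T$, and their lower bound is $\Omega(\sqrt T)$. They ask for the correct dependence on $\sigma$.

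### 1.1 Our Result

Let $R^\star(T,\sigma)$ be the minimax regret. For all $\sigma\le 1/2$ and all $T$ larger than an absolute constant, we prove

$$
\min\Big\{T,\ \sqrt T\big(\log^{3/4}T+\sqrt{\log(1/\sigma)}\big)\Big\}\ \lesssim\ R^\star(T,\sigma)\ \lesssim\ \sqrt T\big(\log^{3/4}T+\sqrt{\log(1/\sigma)\log\log T}\big).
$$

The upper bound (Theorem 2) holds against adaptive adversaries, competes with the best mechanism for the realized valuations, and does not require knowing $\sigma$. The lower bound (Theorem 3) holds in the oblivious model of Di Gregorio et al. [2026]. Its first term arises already for i.i.d. valuations.

The dependence on $\sigma$ is therefore logarithmic and also additive. Unless $\sigma$ is super-polynomially small in $T$, it changes the minimax regret by at most a constant factor (Corollary 2).

The result has two limitations. When $\log(1/\sigma)$ exceeds $\log^{3/2}T/\log\log T$, the bounds may differ by a factor $O(\sqrt{\log\log T})$. Moreover, our learner solves a large finite game and, like the previous one, does not run in polynomial time.

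### 1.2 Technical Challenges

**Profits Do Not Concentrate Fast Enough.** A smooth adversary can put all its mass in a thin strip along a monotone curve. The uniform deviation of the profits is then polynomial in $1/\sigma$. We use a flow argument to charge such mass to the profit that the learner can secure. What remains is a discrepancy problem in which each point has an adversarial position and a uniform height.

**Chaining Pays at Every Scale.** For non-adaptive positions, this discrepancy has order $\sqrt T\log^{3/4}T$ [Shor, 1986; Rhee and Talagrand, 1988; Leighton and Shor, 1989]. For adaptive positions, each breakpoint of a curve takes $\log(T/\sigma)$ bits to describe. Direct chaining thus multiplies $\sqrt{\log(1/\sigma)}$ by a power of $\log T$.

**Suspects and Anchors.** All horizontal strips see the same positions, so one description of the positions serves many strips. It follows that, near any given position, only polylogarithmically many strips can have abnormal discrepancy. We detect these *suspects* online and split the noise in two. One part obeys the non-adaptive bound. The other is determined by its values at a few *anchors*, and costs only the square root of the logarithm of their number.

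### 1.3 Additional Related Work

**Repeated Bilateral Trade.** Brüstle et al. [2026] and Castiglioni et al. [2026] obtain $\tilde O(T^{2/3})$ regret for profit maximization with posted prices and limited feedback. Their benchmark is the best pair of prices, so their rates are not comparable with ours. Aggarwal et al. [2024] study the closely related joint ads problem.

**Smoothed Online Learning.** Logarithmic dependence on $1/\sigma$ is known for classes of finite VC dimension [Haghtalab et al., 2024]. Our class has infinite fat-shattering dimension [Di Gregorio et al., 2026]. We use the minimax theorem as in Abernethy et al. [2009]. Our $\sigma$-dependent lower bound adapts the binary-search constructions of Ben-David et al. [2009] and Haghtalab et al. [2024].

**Matchings and Duality.** The two appendices reprove classical ideas in the form we need: the quadratic argument behind the exponent $3/4$ [Leighton and Shor, 1989; Talagrand, 2014], and the construction of Shor [1986]. Our flow is a finite monotone coupling in the sense of Strassen [1965]. Transport duality was used for two-agent auctions by Papadimitriou and Pierrakos [2011].

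## 2 Model and Preliminaries

The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants. Throughout, $T$ is larger than a suitable absolute constant.

**DSIC and IR Mechanisms.** A valuation pair is $v=(s,b)\in[0,1]^2$, with the seller first. A closed set $A\subseteq[0,1]^2$ is *monotone* if $(s,b)\in A$ implies $[0,s]\times[b,1]\subseteq A$. As in Di Gregorio et al. [2026, Proposition 1], the class $\mathcal M$ of DSIC and IR mechanisms is identified with the monotone sets, and

$$
\mathrm{profit}(A,v)=\mathbb 1_A(v)\big(\min\{y:(s,y)\in A\}-\max\{x:(x,b)\in A\}\big).
$$

Let $\kappa_v$ be the length measure on the segments $\{s\}\times[0,b]$ and $[s,1]\times\{b\}$. Then

$$
\mathrm{profit}(A,v)=(b-s)\mathbb 1_A(v)-\kappa_v(A). \tag{1}
$$

Indeed, if $v\notin A$ then both segments miss $A$. If $v\in A$, their lengths inside $A$ are the distances from the two valuations to the two prices.

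**Repeated Bilateral Trade.** In round $t$ the learner proposes $A^t\in\mathcal M$, observes $v^t$, and earns $\mathrm{profit}_t(A^t)=\mathrm{profit}(A^t,v^t)$.

**Smooth Distributions.** A distribution is *$\sigma$-smooth* if it has density at most $1/\sigma$. An *oblivious* adversary fixes $T$ such distributions in advance and samples from them independently. An *adaptive* adversary picks the distribution of $v^t$ after seeing the first $t-1$ rounds.

**Regret.** We consider

$$
R_T=\sup_{A\in\mathcal M}\mathbb E\sum_t\big(\mathrm{profit}_t(A)-\mathrm{profit}_t(A^t)\big),\qquad
\overline R_T=\mathbb E\sup_{A\in\mathcal M}\sum_t\big(\mathrm{profit}_t(A)-\mathrm{profit}_t(A^t)\big).
$$

Clearly $R_T\le\overline R_T$. We write $R^\star(T,\sigma)$ for the minimax value of $R_T$ against oblivious adversaries.

## 3 The Grid Mechanisms

Let $G=\{0,1/N,\dots,1\}$ and $V=\{(s,b)\in G^2:s\le b\}$. The family $\mathcal M_N$ consists of the sets

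$$A_S=\bigcup_{(s,b)\in S}[0,s]\times[b,1],\qquad S\subseteq V.$$

Let $\hat v\in G^2$ be obtained from $v$ by rounding the seller's valuation up and the buyer's down. Then $\mathrm{profit}(A_S,v)=\mathrm{profit}(A_S,\hat v)$, and this is zero if $\hat v\notin V$. The next lemma is the only use of smoothness in the upper bound.

**Lemma 1.** *If $N\ge T^3/\sigma$, then against any adaptive $\sigma$-smooth adversary,*
$$\mathbb E\Big[\sup_{A\in\mathcal M}\sum_t\mathrm{profit}_t(A)-\max_{A\in\mathcal M_N}\sum_t\mathrm{profit}_t(A)\Big]\le 3.$$

*Proof.* With probability at least $1-T^2/(\sigma N)\ge1-1/T$, no two sellers and no two buyers have the same rounded valuation. The complementary event contributes at most $1$. On the good event, rounding strictly preserves the order of the sellers and that of the buyers.

Given $A$, let $S=\{\hat v^t:v^t\in A,\ \hat v^t\in V\}$. If $v^t\in A_S$, then $v^t\in A$ by order preservation. In this case the buyer's price under $A_S$ is $\hat b^u$ for some $v^u\in A$ with $s^u\ge s^t$. Since $(s^t,b^u)\in A$, the price under $A$ is at most $\hat b^u+1/N$. The seller's side is symmetric.

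If $v^t\in A\setminus A_S$, then $\hat v^t\notin V$, so $A$ earns at most $b^t-s^t\le2/N$. Thus $A_S$ loses at most $2/N$ in every round. ∎

## 4 Hierarchical Discrepancy Bound

Let $(\mathcal F_t)$ be a filtration. At time $t$, a point $(x_t,U_t)$ arrives. Its *position* $x_t$ is $\mathcal F_{t-1}$-measurable and lies in a totally ordered set of $N\ge2$ elements. Its *height* $U_t$ is uniform on $[0,1]$, $\mathcal F_t$-measurable, and independent of $\mathcal F_{t-1}$. Define

$$
X_t(y)=y-\mathbb 1\{U_t<y\},\qquad \Delta=\sup_q\Big|\sum_{t=1}^TX_t(q(x_t))\Big|,
$$

where $q$ ranges over the nondecreasing functions from positions to $[0,1]$. In this section we bound $\mathbb E\Delta$ by a constant times

$$\Gamma(T,N)=\sqrt T\big(\log^{3/4}T+\sqrt{\log N\log\log T}\big).$$

**Parameters.** Let $K$ be the least power of two with $K\ge\log_2T$. Replace $x_t$ by $(x_t,t)$, ordered lexicographically; this can only increase $\Delta$. We may thus assume that the positions are distinct and lie in $[2^L]$, where $K\le L\lesssim\log(NT)$. We also assume $L\le T$, since otherwise $\Delta\le T\lesssim\Gamma$. Set

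$$P=K^8,\qquad 2^g=P^2,\qquad \sqrt{T/L}\le2^H<2\sqrt{T/L},$$

with $H$ an integer, so that $H\le K$. Let $H_0=H-g$ if $H>2g$, and $H_0=0$ otherwise.

A *slot of level $j$* is a dyadic interval $[i2^{-j},(i+1)2^{-j})\subseteq[0,1)$. We write $\lfloor y\rfloor_j$ for $y$ rounded down to a multiple of $2^{-j}$.

**Splitting the Noise.** Below we define an $\mathcal F_{t-1}$-measurable set of *anchors* $\mathcal C_t$, with $\{0,1\}\subseteq\mathcal C_t\subseteq2^{-H_0}\mathbb Z\cap[0,1]$. Let $\Pi$ be the operator that averages a function over each slot of level $H_0$. Let $\Pi_t$ average it over each gap between consecutive anchors.

Write $\xi_t(\varphi)=\int_0^1\varphi-\varphi(U_t)$, so that $X_t(y)=\xi_t(\mathbb 1_{[0,y)})$, and put

$$Y_t(y)=\xi_t\big((\Pi-\Pi_t)\mathbb 1_{[0,y)}\big).$$

The function $Y_t$ vanishes on $\mathcal C_t$ and is linear between consecutive multiples of $2^{-H_0}$. If $H_0=0$, then $\mathcal C_t=\{0,1\}$ and $Y_t=0$. We therefore assume $H_0>0$ from Lemma 3 through Lemma 6.

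**Tests.** A *test* consists of a *rate* $\eta\in(0,1/4]$ and functions $\varphi_1,\dots,\varphi_T$. Each $\varphi_t$ is obtained by applying one of the orthogonal projections $\Pi-\Pi_t$, $\Pi_t$, $\mathrm{Id}-\Pi$ to a signed sum $\chi_t$ of indicators of disjoint intervals. Hence $|\varphi_t|\le2$ and $\|\varphi_t\|_2^2\le\|\chi_t\|_1$. The *value* of the test is $|\sum_t\xi_t(\varphi_t)|$, and its *energy* is $\sum_t\|\varphi_t\|_2^2$.

Every test we use is named by a word of a prefix-free binary code. The decoding rule is fixed in advance and computes $\varphi_t$ from the word, $t$, $x_t$ and $\mathcal C_t$. So, for each fixed word, $\varphi_t$ is $\mathcal F_{t-1}$-measurable. The formats of the words are given in the proofs. A header of $O(L)$ bits, which we omit when counting lengths, specifies the format, the levels and the rate.

**Lemma 2.** *With probability at least $1-2/T$, every test satisfies*
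$$\text{value}\le\eta\cdot\text{energy}+O(\ell+L)/\eta,$$
*where $\ell$ is the length of its word.*

*Proof.* Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb E\exp(\pm\eta\sum_t\xi_t(\varphi_t)-\eta^2\sum_t\|\varphi_t\|_2^2)\le1$ for each word. If the word has total length $\ell'$, the exponent exceeds $\ell'+L$ with probability at most $e^{-\ell'-L}$. Sum over the two signs and over all words, using Kraft's inequality. ∎

We work on this event until Theorem 1. In particular, we may choose the words after seeing the data.

**Boxes.** Given an interval $W$ of times and an interval $I$ of positions, the *box* $W\times I$ is the set $\{t\in W:x_t\in I\}$. For a box $B$, a slot $J$ of level $a$, and $a\le a'\le H_0$, let

$$F_{a'}(B,J)=\max_q\Big|\sum_{t\in B}\big(Y_t(q(x_t))-Y_t(\inf J)\big)\Big|,$$

where $q$ is nondecreasing with values in $J\cap2^{-a'}\mathbb Z$.

**Lemma 3 (A Crude Bound).** *For $\rho\in\{K^4,K^{-4}\}$, we have $F_{a'}(B,J)\lesssim K\sqrt{L/T}\,(\rho|B|+T|J|/\rho)$.*

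*Proof.* For $a<j\le a'$, the step from $\lfloor q\rfloor_{j-1}$ to $\lfloor q\rfloor_j$ on $B$ is a test of energy at most $2^{-j}|B|$. Listing the box and the breakpoints takes $O(2^{j-a}L)$ bits. Apply Lemma 2 with rate $\rho2^j\sqrt{L/T}\le2\rho/P^2$, and sum over $j$. ∎

The exponent $3/4$ comes from the following deterministic fact, proved in Appendix A.

**Lemma 4 (Coding Monotone Functions).** *For each $k\ge1$ there is a coding scheme with the following property. For every nondecreasing $f:[0,1]\to[0,1]$, there are nondecreasing functions $f_{-1}=0,f_0,\dots,f_k$ with values in $[0,1]$, and numbers $\beta_0,\dots,\beta_k\ge k^{-1/2}$, such that $\sum_i\beta_i\lesssim\sqrt k$ and, for $0\le i\le k$:*

- *$\|f-f_{i-1}\|_1+\|f-f_i\|_1\lesssim2^{-i}\beta_i$;*
- *$(f_0,\dots,f_i)$ has a prefix-free description of $O(2^i\sqrt k\,\beta_i)$ bits.*

**Blocks and Budgets.** We group the levels as in a binary indexed tree [Fenwick, 1994]. For $1\le a<H_0$, let $k(a)$ be the largest power of two dividing $a$, and let $a^+=\min\{a+k(a),H_0\}$. Starting from any $e\ge1$, the sequence $e,e^+,e^{++},\dots$ visits a level $a<H_0$ exactly when $a-k(a)<e\le a$. The values $k(a)$ at the visited levels are distinct.

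Put $\zeta=\max\{1,\sqrt L/K\}$ and $\lambda_k=\zeta\sqrt{K/(kT)}$. For $1\le k\le K$,

$$\max\{1/\sqrt T,\ \sqrt{L/T}/K\}\le\lambda_k,\qquad k^{1/4}\lambda_k\le\sqrt{L/T}. \tag{2}$$

For a slot $J$ of level $a$, with $k=k(a)$, define the *budget* and the *excess*

$$
\mathrm{bud}(B,J)=C_0\Big(k^{3/4}\lambda_k|B|+\frac{(k^{3/4}+g)|J|}{\lambda_k}+\frac{\sqrt{TL}\,|J|}{K^2}\Big),\qquad
\mathrm{ex}(B,J)=\big(F_{a^+}(B,J)-\mathrm{bud}(B,J)\big)_+ ,
$$

where $C_0$ is a large absolute constant. Let $n_t(I)=|\{u<t:x_u\in I\}|$ and $\theta_j=2^{-j}\sqrt{TL}/K^2$.

**Definition 1 (Suspects and Anchors).** A slot $J$ of level $j<H_0-g$ is *suspect at time $t$* if there exist

- an interval $I\ni x_t$ with $n_t(I)\le PT2^{-j}$;
- a level $a$ with $j+g\le a<H_0$, and slots $J_1<\dots<J_r$ of level $a$ inside $J$;
- disjoint intervals $I_1<\dots<I_r$ inside $I$ with $n_t(I_i)\le PT2^{-a}$, and time intervals $W_i\subseteq[t-1]$,

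such that $\sum_i\mathrm{ex}(W_i\times I_i,J_i)>\theta_j$. We call the pairs $(W_i\times I_i,J_i)$ *witnesses*.

The set $\mathcal C_t$ consists of the multiples of $2^{-g}$ in $[0,1]$ and, for each slot suspect at time $t$, the multiples of $2^{-(j+g+1)}$ in that slot, where $j$ is its level.

The definition is recursive in $t$. It involves only $x_1,\dots,x_t$ and $Y_1,\dots,Y_{t-1}$, so $\mathcal C_t$ is $\mathcal F_{t-1}$-measurable. The next lemma is the core of the argument.

**Lemma 5 (Few Suspects).** *For every $t$, we have $|\mathcal C_t|\le K^{O(1)}$.*

*Proof.* Fix $t$, $j$ and $a$. Suppose that $d$ slots of level $j$ are suspect at time $t$ through witnesses of level $a$. It suffices to show $d\lesssim K^4P^9$. Discard the witnesses with zero excess, and write $k=k(a)$ and $k'=a^+-a$.

*Step 1: a common family of boxes.* The $d$ intervals $I$ all contain $x_t$. Their union is therefore an interval with at most $2PT2^{-j}$ past points. Let $m=\lceil T2^{-a}/P\rceil$. Since $T2^{-H_0}\ge P^2$, we have $P2^{k'}\le m\le2T2^{-a}/P$. Cut the union into at most $3P^22^{a-j}$ consecutive *columns* of $m$ past points each, the last possibly smaller.

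Consider a witness $(B,J')$ with $B=W\times I'$. Take the past points of the columns contained in $I'$, sort them by time, and cut them into runs of $m$. Let $B^\circ$ be the union of the complete runs contained in $W$.

If $B^\circ$ is nonempty, it is a box determined by its first column and by three integers at most $P^2+1$: the number of columns, the first run and the last run. We call the boxes of this form *charts*. There are $O(P^82^{a-j})$ charts, regardless of $d$.

The set $B\setminus B^\circ$ is a disjoint union of at most four boxes of at most $m$ points each. By Lemma 3 with $\rho=K^4$, it contributes $O(2^{-a}\sqrt{TL}/K^3)$ to $F_{a^+}(B,J')$.

*Step 2: a chain for each witness.* Let $q$ attain $F_{a^+}(B,J')$. Suppose $B^\circ$ is nonempty, with positions $p_1<\dots<p_n$, so that $n\ge P2^{k'}$. Let $f$ equal $2^a(q(p_r)-\inf J')$ on $((r-1)/n,r/n]$, with $f(0)=0$. Take $f_{-1},\dots,f_{k'}$ and $\beta_0,\dots,\beta_{k'}$ from Lemma 4, and set $f_{k'+1}=f$ and $\beta_{k'+1}=\beta_{k'}$. For $-1\le i\le k'+1$, define

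$$q_i(p_r)=\inf J'+2^{-a}f_i\Big(\frac{\lfloor P2^ir/n\rfloor}{P2^i}\Big).$$

Perturbing the argument of a monotone $[0,1]$-valued function by at most $\delta$ changes it by at most $2\delta$ in $L^1$. Hence

$$\sum_r|q_i(p_r)-q(p_r)|\le n2^{-a}\big(\|f_i-f\|_1+O(2^{-i}/P)\big). \tag{3}$$

By (3), the last step, from $q_{k'+1}$ to $q$, is a test of energy $O(|B|2^{-a^+}/P)$. Listing its breakpoints takes $O(2^{k'}L)$ bits. At rate $K^42^{a^+}\sqrt{L/T}$, its value is $O(K^{-4}\sqrt{L/T}\,(|B|+T2^{-a}))$. By (2), this term and the one from Step 1 are $O(\mathrm{bud}(B,J')/C_0)$.

*Step 3: one test for all witnesses.* Give each witness the sign of the sum that defines $F_{a^+}(B,J')$. For $0\le i\le k'+1$, consider the test with $\varphi_u=(\Pi-\Pi_u)\chi_u$, where

$$\chi_u=\sum_{\text{witnesses with }u\in B^\circ}\pm\big(\mathbb 1_{[0,q_i(x_u))}-\mathbb 1_{[0,q_{i-1}(x_u))}\big).$$

The sum runs over the witnesses of all $d$ suspects. Their slots are distinct, so the intervals are disjoint. By (3), each witness contributes $O(|B|2^{-a-i}\beta_i)$ to the energy. The word naming this test has three parts.

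- *A dictionary.* For every chart, it lists the endpoints and the $P2^i$ positions at which $\lfloor P2^ir/n\rfloor$ first reaches each value. This takes $O(P^92^{a+i-j}L)$ bits.
- *Pointers.* For each suspect, we give its name and the increasing sequences of slots and first columns of its witnesses. Each gap in these sequences is divided by $P^3$, with the quotient written in unary and the remainder in binary. We add the sign and the three integers of each witness. This takes $O(K+2^{a-j}/P)$ bits per suspect and $O(g)$ bits per witness.
- *Shapes.* For each witness, we describe $f_{i-1}$ and $f_i$ with $O(2^i\sqrt k\beta_i)$ bits. When $i=k'+1$, we instead describe $f_i$ by placing its at most $2^{k'}$ unit jumps on the grid of size $P2^i$, which takes another $O(2^ig)$ bits.

These data determine $\chi_u$ from $u$ and $x_u$. Apply Lemma 2 with rate $2^{a+i}k^{1/4}\lambda_k$, which is at most $4/P^2$ by (2), and sum over $i$. Each witness contributes

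$$O\Big(k^{1/4}\lambda_k|B|\sum_i\beta_i+\frac{2^{-a}}{\lambda_k}\Big(k^{1/4}\sum_i\beta_i+g\Big)\Big)=O\big(\mathrm{bud}(B,J')/C_0\big).$$

Since $2^{-a}\le2^{-j}/P^2$, each suspect contributes a further $O(2^{-j}\sqrt T/P)\le\theta_j/2$. The dictionaries and the $O(L)$ terms contribute $O(KP^92^{-j}L/\lambda_k)=O(K^4P^9\theta_j)$ in total.

For $C_0$ large, the budgets absorb all the per-witness terms. Summing the excesses gives
$$d\,\theta_j\le d\,\theta_j/2+O(K^4P^9\theta_j).\qquad∎$$

**Lemma 6 (Away from the Anchors).** *Every nondecreasing $q$ satisfies $|\sum_tY_t(q(x_t))|\lesssim\sqrt TK^{3/4}+\sqrt{TL}$.*

*Proof.* By piecewise linearity, $Y_t(y)=\int_0^1Y_t(\lfloor y+u2^{-H_0}\rfloor_{H_0})\,du$. We may therefore assume that $q$ takes values in $2^{-H_0}\mathbb Z$. Rounds with $q(x_t)=1$ contribute zero and are ignored. For a slot $J$, let $I_J=q^{-1}(J)$.

*Heavy slots.* Call a slot $J$ of level at most $H_0$ *heavy* if the number $n_J$ of points in $I_J$ exceeds $PT|J|$. For each maximal heavy slot $J$, replace $q$ by $\inf J$ on $I_J$. By Lemma 3 with $\rho=K^{-4}$, this changes the sum by $O(\sum_JK^{-3}\sqrt{L/T}\,n_J)=O(\sqrt{TL})$. Call a slot *light* if it is not contained in one of these maximal heavy slots. Light slots keep their preimages, and their ancestors are light.

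*Entry levels.* For $J$ of level less than $H_0-g$, let $\tau_J$ be the last time $t$ with $x_t\in I_J$ at which $J$ is not suspect, or $0$ if there is none. Let $j(t)$ be the least level of such a slot $J$ with $q(x_t)\in J$ and $t\le\tau_J$. If there is no such slot, let $j(t)=H_0-g$. Put $e(t)=j(t)+g$.

If $j(t)\ge1$, the slot of level $j(t)-1$ containing $q(x_t)$ is suspect at time $t$. So $\lfloor q(x_t)\rfloor_{e(t)}$ is an anchor, and this also holds if $j(t)=0$. Since $Y_t$ vanishes on anchors, telescoping along $e(t),e(t)^+,\dots$ gives

$$Y_t(q(x_t))=\sum_{a<H_0:\ a-k(a)<e(t)\le a}\Big(Y_t(\lfloor q(x_t)\rfloor_{a^+})-Y_t(\lfloor q(x_t)\rfloor_a)\Big).$$

For a slot $J'$ of level $a\in[g,H_0)$, let $B_{J'}=\{t:x_t\in I_{J'},\ a-k(a)<e(t)\le a\}$. For $x_t\in I_{J'}$ and $c\le a$, we have $e(t)\le c$ exactly when

$$t\le\max\{\tau_J:J\supseteq J'\text{ has level at most }c-g\},$$

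where an empty maximum is $0$. Hence $B_{J'}$ is a box. Choose a slot attaining this maximum for $c=a$, and call it the *owner* of $J'$. Slots that are not light contribute nothing to the telescoping sum, so

$$\Big|\sum_tY_t(q(x_t))\Big|\le\sum_{J'\text{ light}}\big(\mathrm{bud}(B_{J'},J')+\mathrm{ex}(B_{J'},J')\big).$$

*The excesses.* Fix a level $a$ and an owner $J$ of level $j$. If $\tau_J=0$, its boxes are empty. Otherwise $J$ is not suspect at time $\tau_J$. With $I=I_J$, the pairs $(B_{J'}\setminus\{\tau_J\},J')$ for the light slots of level $a$ owned by $J$ meet the three conditions listed in Definition 1. Their total excess is therefore at most $\theta_j$.

Restoring the time $\tau_J$ affects at most one of these boxes and adds at most $4$. All the excesses thus sum to at most $K\sum_{j<H_0}2^j(\theta_j+4)\lesssim\sqrt{TL}$.

*The budgets.* Fix a power of two $k\le K$. At most $K/k$ levels have $k(a)=k$, and each time belongs to at most one box at these levels. Up to a constant, the budgets sum to at most

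$$\sqrt{TL}+\sum_k\Big(k^{3/4}\lambda_kT+\frac{(k^{3/4}+g)K}{k\lambda_k}\Big)\lesssim\sqrt{TL}+\zeta\sum_k\sqrt{TK/k}\,(k^{3/4}+g)\lesssim\sqrt{TL}+\zeta\sqrt TK^{3/4}.$$

Finally, $\zeta K^{3/4}\le K^{3/4}+\sqrt L$. ∎

**Lemma 7 (Chaining on the Anchors).** *Every nondecreasing $q$ with values in $2^{-H}\mathbb Z\cap[0,1]$ satisfies $|\sum_t(X_t-Y_t)(q(x_t))|\lesssim\sqrt{TLg}$.*

*Proof.* Let $\mathcal S_j$ be the tree of dyadic subintervals of $[2^L]$ on which $q$ oscillates by more than $2^{-j}$. At each depth the oscillations sum to at most $1$, so

$$\sum_{j\ge0}2^{-j}|\mathcal S_j|\le2L. \tag{4}$$

On each maximal dyadic interval $I\notin\mathcal S_j$, set $r_j=\lfloor\min_Iq\rfloor_j$. Then $r_j\le r_{j+1}\le q\le r_j+2^{1-j}$ and $r_{H+1}=q$. The function $r_j$ is described by a binary tree and a nondecreasing sequence, using $O(|\mathcal S_j|+2^j)$ bits.

We have $(X_t-Y_t)(y)=\xi_t((\mathrm{Id}-\Pi)\mathbb 1_{[0,y)})+\xi_t(\Pi_t\mathbb 1_{[0,y)})$. For each of the two terms, we construct increments $\varphi_{t,0},\dots,\varphi_{t,H}$ such that $\varphi_{t,j}$ depends on $q$ only through $(r_j,r_{j+1})$, and

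$$\sum_j2^j\|\varphi_{t,j}\|_2^2\lesssim g\qquad\text{for every }t. \tag{5}$$

For the first term, take $\varphi_{t,j}=(\mathrm{Id}-\Pi)\mathbb 1_{[r_j(x_t),r_{j+1}(x_t))}$. The initial term and the increments with $j<H_0$ vanish. Since $H-H_0\le2g$, (5) follows.

For the second term, fix $t$. For $j\le H$, let $D_j$ be the set of anchors within distance $2^{2-j}$ of $r_j(x_t)$, and let $D_{H+1}=\emptyset$. Then $\mathcal C_t=D_0\supseteq D_1\supseteq\cdots$. Let $y_j$ be the mean of $D_j$, or $r_j(x_t)$ if $D_j$ is empty. Take $\varphi_{t,j}=\Pi_t(\mathbb 1_{[0,y_{j+1})}-\mathbb 1_{[0,y_j)})$.

While $D_j\ne\emptyset$, we have $|y_{j+1}-y_j|\le2^{3-j}(1-|D_{j+1}|/|D_j|)$. These levels contribute at most $8(1+\log|\mathcal C_t|)$ to (5), which is $O(g)$ by Lemma 5.

Let $j_0$ be the first level with $D_{j_0}=\emptyset$. If $j_0\le H$, all $y_j$ with $j\ge j_0$ lie in a single gap of length at least $2^{3-j_0}$. Hence $\|\varphi_{t,j}\|_2^2\le2^{2-2j}/2^{3-j_0}$ for $j\ge j_0$, and these levels contribute $O(1)$. This proves (5).

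Apply Lemma 2 at level $j$ with rate $2^j\eta$, where $\eta=\frac18\sqrt{L/(Tg)}$. By (4) and (5), the increments contribute at most a constant times

$$\eta Tg+\frac1\eta\sum_{j\le H}2^{-j}\big(|\mathcal S_{j+1}|+2^j+L\big)\lesssim\sqrt{TLg}.$$

The initial term $\sum_t\xi_t(\Pi_t\mathbb 1_{[0,y_0)})$ does not depend on $q$. It is a single test, with value $O(\sqrt{TL})$ at rate $\frac14\sqrt{L/T}$. ∎

**Theorem 1 (Adaptive Discrepancy).** *We have $\mathbb E\Delta\lesssim\Gamma(T,N)$.*

*Proof.* If $y'\le y$, then $X_t(y)\le X_t(y')+y-y'$. Rounding $q$ down or up, according to the sign of the sum, shows that restricting its values to $2^{-H}\mathbb Z$ costs at most $T2^{-H}\le\sqrt{TL}$.

On the event of Lemma 2, Lemmas 6 and 7 then give $\Delta\lesssim\sqrt TK^{3/4}+\sqrt{TL\log K}\lesssim\Gamma(T,N)$. Since $\Delta\le T$, the complementary event contributes at most $2$. ∎

## 5 A Reduction from Bilateral Trade to Discrepancy

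We now show that the grid mechanisms can be learned on arbitrary sequences.

**Lemma 8 (Regret on the Grid).** *For each $N\ge2$, there is a rule that maps the past valuations to distributions $\pi_t$ on $\mathcal M_N$ such that, for every sequence of valuations,*
$$\max_{A\in\mathcal M_N}\sum_t\mathrm{profit}_t(A)-\sum_t\mathbb E_{A\sim\pi_t}\mathrm{profit}_t(A)\lesssim\Gamma(T,N).$$

*Proof.* We may assume that the valuations lie in $G^2$. The game between deterministic learners and sequences is then finite. By von Neumann's minimax theorem, it suffices to bound

$$\mathbb E\Big[\max_{A\in\mathcal M_N}\sum_t\mathrm{profit}_t(A)-\sum_t\mathrm{OPT}_t\Big] \tag{6}$$

for every random sequence. Here $\mathrm{OPT}_t$ is the best expected profit in $\mathcal M_N$ under the conditional law $\mu$ of $v^t$ given the past. The $\pi_t$ are the one-round marginals of an optimal mixed strategy.

*The flow.* Fix $t$ and the past. For $v\notin V$, where all profits vanish, redefine $\kappa_v=0$. Let $\bar\kappa=\mathbb E_\mu\kappa_v$. Give each $v=(s,b)\in V$ the supply $(b-s)\mu(v)$, and each edge $e$ of the grid the capacity $\bar\kappa(e)$. Allow $v$ to send flow to the edges contained in $A_{\{v\}}$.

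The neighbors of a set $S\subseteq V$ have total capacity $\bar\kappa(A_S)$. By (1), the supply of $S$ exceeds this capacity by at most $\mathbb E_\mu\mathrm{profit}(A_S,v)\le\mathrm{OPT}_t$. By max-flow min-cut, some flow leaves at most $\mathrm{OPT}_t$ of the supply unsent.

Let $\mu(v)o(v)$ be the unsent supply of $v$. Let $\mu(v)\gamma_v$ be its flow, viewed as a measure that is uniform along each edge. Both are zero for $v\notin V$. Define the nonnegative measure $\nu_v=\gamma_v+(\bar\kappa-\mathbb E_\mu\gamma_v)$. It has mass at most $3$ and mean $\bar\kappa$. If $v\in A$, then $\gamma_v$ is supported in $A$. So (1) gives, for all $A\in\mathcal M_N$,

$$\mathrm{profit}(A,v)\le o(v)+(\nu_v-\bar\kappa)(A)-(\kappa_v-\bar\kappa)(A),\qquad\mathbb E_\mu o(v)\le\mathrm{OPT}_t.$$

Split $\nu_v$ and $\kappa_v$ into their parts on vertical and on horizontal edges. Then (6) is at most a sum of four terms $\mathbb E\max_A|\sum_t(m_t-\bar m_t)(A)|$, where $\bar m_t$ is the conditional mean of $m_t$. By the symmetry $(s,b)\mapsto(1-b,1-s)$, it suffices to treat the vertical parts.

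*Making the heights uniform.* Let $\omega_t$ be the seller's marginal of $\mu$, and let $\Lambda_t=\omega_t\otimes\mathrm{Leb}[0,1]$. Then $\bar m_t\le\Lambda_t$. The nonnegative measure $\frac14(m_t+\Lambda_t-\bar m_t)$ has mass at most $1$. Complete it to a probability measure $\tilde m_t$ by adding a multiple of $\omega_t\otimes\mathrm{Unif}[-3,0)$. The conditional mean of $\tilde m_t$ is $\omega_t\otimes\mathrm{Unif}[-3,1]$.

Draw $(x_t,4U_t-3)$ from $\tilde m_t$ with fresh randomness. Let $\mathcal F_{t-1}$ be generated by the earlier valuations and draws, together with $x_t$. Then $U_t$ is uniform and independent of $\mathcal F_{t-1}$, as Section 4 requires.

For each $A$ there is a nondecreasing $q$ such that, almost surely, the draw lies in $A$ exactly when $U_t\ge q(x_t)$. Conditioning on all the valuations gives

$$(m_t-\bar m_t)(A)=4\,\mathbb E\Big[X_t(q(x_t))+\Big(\int q\,d\omega_t-q(x_t)\Big)\ \Big|\ v^1,\dots,v^T\Big].$$

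We sum over $t$ and apply Jensen's inequality. Theorem 1 bounds the contribution of the first summand. The second summand is linear in $q$, and $q$ is a convex combination of $N+2$ threshold functions. By Azuma's inequality, it contributes $O(\sqrt{T\log N})$. ∎

**Theorem 2.** *There is a learning algorithm, depending only on $T$, such that for every $\sigma\in(0,1]$ and every adaptive $\sigma$-smooth adversary,*
$$\overline R_T\lesssim\sqrt T\Big(\log^{3/4}T+\sqrt{\log(1/\sigma)\log\log T}\Big).$$

*Proof.* Run the rule of Lemma 8 for $N=2^{2^i}$, where $0\le i\le\lceil\log_2T\rceil$. Mix the resulting distributions with Hedge [Freund and Schapire, 1997], and sample $A^t$ with fresh randomness. On every sequence, mixing costs $O(\sqrt{T\log\log T})$.

If $T^3/\sigma>2^T$, then $\log(1/\sigma)\gtrsim T$ and the claim is trivial. Otherwise, some $N$ in the list satisfies $T^3/\sigma\le N\le(T^3/\sigma)^2$. Apply Lemmas 1 and 8 to this $N$, and use $\sqrt{\log T\log\log T}\lesssim\log^{3/4}T$. ∎

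Di Gregorio et al. [2026, Theorem 2] show that a regret bound $\rho(\sigma,T)$ for bilateral trade yields the bound $O(\rho(\sigma/4,T))$ for joint ads. This gives the following.

**Corollary 1 (An upper bound for joint ads).** *Repeated joint ads against an oblivious $\sigma$-smooth adversary admits regret $O\big(\sqrt T(\log^{3/4}T+\sqrt{\log(1/\sigma)\log\log T})\big)$.*

## 6 The Lower Bounds

We treat the two terms separately. For the first, we need the following version of Shor's bound, proved in Appendix B.

**Claim 1.** *Divide the unit square into $n\times n$ cells, and let $z$ equal an independent fair sign on each cell. For large $n$, we have $\mathbb E\sup_{A\in\mathcal M}\int_Az\gtrsim n^{-1}\log^{3/4}n$.*

**Lemma 9.** *For every learner, there is a $\frac12$-smooth i.i.d. instance with $R_T\gtrsim\sqrt T\log^{3/4}T$.*

*Proof.* For bounded $f$, (1) and Fubini's theorem give $\int\mathrm{profit}(A,v)f(v)\,dv=\int_A\psi_f$, where

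$$\psi_f(s,b)=(b-s)f(s,b)-\int_b^1f(s,y)\,dy-\int_0^sf(x,b)\,dx.$$

*A flat instance.* Let $Q=[\frac16,\frac13]\times[\frac23,\frac56]$. Define

$$
f_0(s,b)=\begin{cases}(b-s)^{-3}&\text{on }Q,\\ 3(\frac56-s)^{-2}&\text{on }[\frac16,\frac13]\times[\frac56,1],\\ 3(b-\frac16)^{-2}&\text{on }[0,\frac16]\times[\frac23,\frac56],\\ 0&\text{elsewhere.}\end{cases}
$$

On $Q$, both integrals in $\psi_{f_0}$ equal $\frac12(b-s)^{-2}$, so $\psi_{f_0}=0$. On the other two squares, $b-s\ge\frac12$ and each integral is at most $f_0/6$, so $\psi_{f_0}\ge0$. We also have $\psi_{f_0}=0$ on the corner $[0,\frac16]\times[\frac56,1]$, and $\psi_{f_0}\le0$ outside the four squares.

Call a region *standard* if it consists of the three squares other than $Q$ and a subset of $Q$ that is monotone within $Q$. Every standard region maximizes $\int_A\psi_{f_0}$.

*The perturbation.* Divide $Q$ into $n\times n$ cells. Let $z$ be an independent fair sign on each cell, and zero outside $Q$. Then $f_z=f_0+z/(b-s)$ takes values in $[0,30]$.

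In each round, draw $Z_t$ uniformly from $[0,1]^2$ and output it with probability $f_z(Z_t)/30$. Otherwise, output a uniform point below the diagonal. This distribution has density at most $2$. Below the diagonal, standard regions earn zero and all mechanisms earn at most zero.

Let $\Theta=\sup_{x,y}|\int_{[0,x]\times[y,1]}z/(b-s)|$. For monotone $A$, integrating by rows and by columns gives $|\int_A(\psi_{f_z}-\psi_{f_0}-z)|\le2\Theta$. Rounding a rectangle to the cells changes its integral by $O(1/n)$, so Hoeffding's inequality gives $\mathbb E\Theta\lesssim\sqrt{\log n}/n$. Averaged over $z$, the regret in round $t$ is therefore at least

$$\frac1{30}\Big(\mathbb E\sup_A\int_Az-\mathbb E\int_{A^t}z-O\big(\sqrt{\log n}/n\big)\Big). \tag{7}$$

*The learner's gain.* Condition on $Z_1,\dots,Z_T$, on the signs of the cells they hit, and on all auxiliary randomness. This determines $A^t$, while the other signs remain fair. Hence $\mathbb E\int_{A^t}z\le\mathbb E\sup_A\sum_{c\text{ hit}}z_c\,|A\cap c|$.

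Give the first point in each hit cell the sign of that cell, and give all other points fresh signs. The resulting signs $\epsilon_t$ are i.i.d. and independent of the points. Jensen's inequality, applied to the fresh signs and the locations within cells, gives

$$\mathbb E\int_{A^t}z\le\frac1{36n^2}\,\mathbb E\sup_A\sum_u\epsilon_u\mathbb 1_A(Z_u)\lesssim\frac{\sqrt T\log^{3/4}T}{n^2}.$$

The last step is the classical up-right matching bound. To derive it from Theorem 1, write $Z_u=(x_u,U_u)$ and $\mathbb 1_A(Z_u)=X_u(q(x_u))+1-q(x_u)$. Condition on the signs and positions, and apply the theorem with $N=T$ to the points of each sign. The remaining sum $\sum_u\epsilon_u(1-q(x_u))$ reduces to $T+1$ thresholds and contributes $O(\sqrt{T\log T})$.

Take $n=\lceil C\sqrt T\rceil$ with $C$ a large constant. By Claim 1, (7) is $\gtrsim T^{-1/2}\log^{3/4}T$. Summing over $t$ and fixing a worst $z$ completes the proof. ∎

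**Lemma 10.** *If $\sigma\le T^{-4}$, then for every learner there is an oblivious $\sigma$-smooth instance with $R_T\gtrsim\min\{T,\sqrt{T\log(1/\sigma)}\}$.*

*Proof.* Let $m=\min\{T,\lfloor\frac12\log_3(1/\sigma)\rfloor\}$, $n=\lfloor T/m\rfloor$, $\varepsilon=1/(8\sqrt n)$ and $\delta=\varepsilon/24$. Draw fair signs $z_1,\dots,z_m$ in advance. Let $I_1=[0,\delta]$. Let $I_{i+1}$ be the left third of $I_i$ if $z_i=1$, and the right third otherwise.

Phase $i$ has $n$ rounds. The seller is uniform on the middle third of $I_i$. Independently, the buyer is uniform on $[1-\delta,1]$ with probability $\frac12+z_i\varepsilon$, and uniform on $[\frac12,\frac12+\delta]$ otherwise. The density is at most $3^m/\delta^2\le192^2T\sigma^{-1/2}\le1/\sigma$. Leftover rounds are uniform below the diagonal.

Pick $x^\star\in I_{m+1}$ and consider the mechanism $([0,x^\star]\times[\frac12,1])\cup([0,\delta]\times[1-\delta,1])$. In phase $i$ it charges the buyer $1-\delta$ if $z_i=1$, and $\frac12$ otherwise. Averaged over the signs, it earns at least $\frac12+\frac\varepsilon2-2\delta$ per round. In leftover rounds it earns zero, which no learner can exceed.

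In a round of phase $i$, let $y$ be the buyer's threshold under the learner's mechanism, given the seller's valuation, with $y=\infty$ if no trade is possible. The learner's expected profit is at most

$$\tfrac12+\delta+\varepsilon\,\mathbb E\big[z_i\mathbb 1\{y>\tfrac12+\delta\}\big].$$

Given $z_1,\dots,z_{i-1}$, the Kullback–Leibler divergence between the laws of $y$ under $z_i=\pm1$ is at most $16n\varepsilon^2=\frac14$. By Pinsker's inequality, the expectation above is at most $\frac14$. The regret per round is therefore at least $\frac\varepsilon4-3\delta=\frac\varepsilon8$. The total is at least $mn\varepsilon/8\gtrsim\sqrt{mT}$ on average, and hence for some fixed signs. ∎

**Theorem 3.** *For every $\sigma\le\frac12$,*
$$R^\star(T,\sigma)\gtrsim\min\Big\{T,\ \sqrt T\big(\log^{3/4}T+\sqrt{\log(1/\sigma)}\big)\Big\}.$$

*Proof.* If $\sigma>T^{-4}$, then $\sqrt{\log(1/\sigma)}\le2\log^{3/4}T$ and Lemma 9 suffices. Otherwise, take the larger of the bounds in Lemmas 9 and 10. ∎

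Theorems 2 and 3 together give the following.

**Corollary 2 (The minimax rate).** *If $\exp(-\log^{3/2}T/\log\log T)\le\sigma\le\frac12$, then the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$, with absolute constants. This holds for both notions of regret and for both oblivious and adaptive adversaries.*

## 7 Conclusion and Future Directions

We have determined the minimax regret up to a constant factor in a range that includes every inverse-polynomial $\sigma$, and up to $O(\sqrt{\log\log T})$ for all smaller $\sigma$. Two questions remain.

The first is whether the factor $\sqrt{\log\log T}$, which arises only in Lemma 7, can be removed. We conjecture that it can, so that Theorem 3 is tight for all $\sigma\le\frac12$, but we have not proved this. The second is whether the rate of Theorem 2 can be attained in polynomial time.

## A Coding Monotone Functions

The monotone paths from $(0,0)$ to $(1,1)$ are exactly the curves $u\mapsto(u-w(u),u+w(u))$, where $w$ is $1$-Lipschitz on $[0,1]$ and vanishes at both endpoints. The area between two such paths is $2\|w-\tilde w\|_1$.

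*Proof of Lemma 4.* Let $w$ represent the completed graph of $f$, and let $\bar w_i$ be its linear interpolation on $2^{-i}\mathbb Z$. The derivatives $\bar w_i'$ form a martingale bounded by $1$. So the numbers $\alpha_i=\|\bar w_{i+1}'-\bar w_i'\|_2$ satisfy $\sum_i\alpha_i^2\le1$. The function $\bar w_{i+1}-\bar w_i$ consists of $2^i$ tents whose average absolute height is at most $2^{-i-1}\alpha_i$.

Let $m=\lceil\sqrt k\rceil$. Define $w_i$ like $\bar w_i$, but first round the values down to multiples of $2^{-i}/m$. Since $2^{-i}$ is such a multiple, $w_i$ is still $1$-Lipschitz and represents a nondecreasing function $f_i$. Moreover,

$$\|f-f_i\|_1\lesssim2^{-i}/m+\sum_{r\ge i}2^{-r}\alpha_r.$$

We have $w_0=0$. To describe $w_{i+1}$ given $w_i$, write in signed unary the correction at each point of $2^{-i-1}\mathbb Z$, in units of $2^{-i-1}/m$. This takes $O(2^i(1+m\alpha_i))$ bits. Both bullet points of the lemma therefore hold with

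$$\beta_i=k^{-1/2}+2^{-i}+\sum_{r\ge0}2^{-|r-i|}\alpha_r.$$

Young's convolution inequality gives $\sum_{i\le k}\beta_i^2\lesssim1$. By Cauchy–Schwarz, $\sum_{i\le k}\beta_i\lesssim\sqrt k$. ∎

## B Shor's Construction on a Grid

*Proof of Claim 1.* We use the coordinates $(u,w)$ of Appendix A, in which a monotone region is the part of the square above a path. Let $m=\lfloor\frac12\log_{16}n\rfloor$, $\alpha=1/(4\sqrt m)$ and $w_0=0$.

At stage $i<m$, the function $w_i$ is linear on consecutive intervals of length $\ell=16^{-i}$. Call such an interval *live* if $|w_i'|<\frac12$ on it. For a live interval, let $D$ be the parallelogram of points with $u$ in its middle half and $|w-w_i(u)|\le\alpha\ell/8$. Inspect the cells contained in $D$.

If the sum of their signs is positive, subtract from $w_i$ the tent of height $\alpha\ell/2$ on this interval. If the sum is negative, add the tent, and break ties by a fair coin. Intervals that are not live are unchanged. This defines $w_{i+1}$. Both choices keep the path $1$-Lipschitz, and $D$ lies between them, so $D$ is inside the square.

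In the $w$-coordinate, $D$ is at distance at least $\alpha\ell/8$ from $w_{i+1}$. All later paths and parallelograms stay within $\sum_{r>i}\alpha16^{-r}/2=\alpha\ell/30$ of $w_{i+1}$. So no cell is inspected twice. The final region contains $D$ if the tent was subtracted, and misses $D$ otherwise. Uninspected cells contribute zero in expectation.

Since $\alpha\ell n\ge\alpha\sqrt n$ is large, $D$ contains $\gtrsim\alpha\ell^2n^2$ cells. By Khintchine's inequality, a live interval contributes $\gtrsim\sqrt\alpha\,\ell/n$ to the expected integral. The slope at a fixed $u$ is a martingale with steps of size at most $\alpha$. By Chebyshev's inequality, each interval is live with probability at least $1-4m\alpha^2=\frac34$. Summing over intervals and stages gives

$$\mathbb E\sup_A\int_Az\gtrsim\frac{m\sqrt\alpha}{n}\gtrsim\frac{\log^{3/4}n}{n}.\qquad∎$$
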